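\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[The critical {\sf GJMS} operator is a Wodzicki residue]
{The critical {\sf GJMS} operator is a Wodzicki residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\s}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\sw}{\mathsf{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wres}{Wres}
\DeclareMathOperator{\wres}{wres}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

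\begin{document}

\begin{abstract}
On every closed oriented conformal manifold of even dimension $n\ge4$ we obtain the critical {\sf GJMS} operator, exactly, from the Wodzicki residue of $[F,f][F,h]$. Here $F$ is a natural, conformally invariant, selfadjoint involution of order $0$ on middle dimension forms. We characterize all the operators with principal part $\Delta^{n/2}$ which arise in this way. For $n\geq6$, no such $F$ anticommuting with the Hodge grading gives the {\sf GJMS} operator. The grading can be kept after twisting by densities of generic imaginary weight.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Con} (see also \cite{CST}) Connes attaches an even Fredholm module to a closed oriented conformal manifold $M$ of dimension $n=2m$. It consists of the space $\cH$ of square integrable complex $m$-forms, the grading $\ga$ given by the Hodge star, and the operator
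$$
F_0=(d\delta-\delta d)\Delta^{-1},
$$
taken to be zero on harmonic forms. For $n=4$ he extracts the Paneitz operator from $\Wres(f_0[F_0,f][F_0,h])$, where $\Wres$ is the Wodzicki residue.

In dimension $n$ the role of the Paneitz operator is played by the critical {\sf GJMS} operator $P_n$ of Graham, Jenne, Mason and Sparling. It is a natural differential operator $P$ on functions with principal part $\Delta^m$ and the following properties \cite{GJMS,GZ}.
\begin{itemize}
\item[i.] $P$ is formally selfadjoint.
\item[ii.] $\widehat P=e^{-n\eta}P$ when $\widehat g=e^{2\eta}g$.
\item[iii.] $P(1)=0$.
\end{itemize}
Given a pseudo-differential Fredholm module $F$, define $P_F$ by
\begin{equation}\label{PF}
\Wres([F,f][F,h])=\int_M fP_F(h)\,dx .
\end{equation}
The main theorem of Ugalde \cite{U} says that in every even dimension $P_{F_0}$ is natural, satisfies (i)--(iii), and has principal part $c_n\Delta^m$ for some constant $c_n$. Hence $P_{F_0}=c_nP_n$ on conformally flat manifolds. The relation with $P_n$ on general manifolds is left open there.

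Properties (i)--(iii) cannot settle it. For $n=6$, for example, they survive the addition of $\delta|W|^2d$, where $W$ is the Weyl tensor. Such terms are the ones left undetermined in \cite{U6}, and they do occur in the related six-dimensional anomaly computed by Osborn and Stergiou \cite{OS}. Further families of selfadjoint invariant operators are constructed in \cite{CLY}.

Our main result produces $P_n$ itself, with no hypothesis on the curvature. It is also a converse to Ugalde's theorem. The word \emph{natural} means that the part of the symbol seen by the residue is given by universal local formulas in the metric; see Section~\ref{notations}.

\begin{theorem}\label{main}
Let $n=2m\ge4$, and let $P$ be a natural differential operator on functions with principal part $\Delta^m$. The following are equivalent.
\begin{itemize}
\item[a.] $P$ satisfies {\rm(i)--(iii)}.
\item[b.] There is a natural classical pseudo-differential operator $F$ of order $0$ on $\cH$, independent of the metric in the conformal class, with $F=F^*$ and $F^2=1$, such that on every closed oriented $M$
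$$
\Wres([F,f][F,h])=(-1)^m\int_M fP(h)\,dx\qquad\text{for all }f,h\in C^\infty(M).
$$
\end{itemize}
In that case, for all $f_0,f,h\in C^\infty(M)$,
$$
\Wres(f_0[F,f][F,h])=\frac{(-1)^m}{2}\int_M f_0\bigl(fP(h)+hP(f)-P(fh)\bigr)\,dx .
$$
In particular, {\rm(b)} holds for the critical {\sf GJMS} operator.
\end{theorem}

The operator $F$ which we construct does not anticommute with $\ga$. This is unavoidable, even if conformal invariance is given up.

\begin{theorem}\label{nogo}
Let $n\ge6$ be even. Let $F$ be a natural selfadjoint classical pseudo-differential operator of order $0$ on $\cH$, with $F^2-1$ smoothing and $\ga F=-F\ga$. Then $P_F$ is not a constant multiple of $P_n$ on any closed oriented manifold which is Ricci-flat and not flat.
\end{theorem}

The obstruction disappears under an arbitrarily small change of conformal weight. Let $\La_\pm$ be the eigenbundles of $\ga$. For $t\in\mathbb R$ put
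$$
\cH_t=L^2(\La_+[-it])\oplus L^2(\La_-[it]),
$$
where $[w]$ denotes the twist by conformal densities of weight $w$. A metric identifies $\cH_t$ with $\cH$. An operator $U$ from the first summand to the second is conformally invariant if $\widehat U=e^{it\eta}Ue^{it\eta}$.

\begin{theorem}\label{twisted}
Let $n=2m\geq4$. There is a finite set of algebraic numbers such that the following holds for every real $t$ outside it. For each $P$ as in Theorem~\ref{main}{\rm(a)} there is a natural, conformally invariant, classical operator $U$ of order $-2it$, unitary modulo finite rank, for which $F=\left(\begin{smallmatrix}0&U^*\\U&0\end{smallmatrix}\right)$ satisfies
$$
P_F=c(t)P,\qquad c(t)=4(-1)^m\prod_{k=1}^m\Bigl(1+\frac{t^2}{k^2}\Bigr).
$$
The even Fredholm module $(\cH_t,F,\ga)$ has the $K$-homology class of Connes' module.
\end{theorem}

The involution of Theorem~\ref{main} is
$$
F=A+\ga\sqrt{1-A^2},\qquad A(x,y)=\tfrac12e^{u(x,y)}F_0(x,y),
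$$
a form of Halmos' dilation \cite{Hal}. The Taylor expansion of $u$ along the diagonal is found order by order. The equation $P_F=(-1)^mP$ does not determine it, and the difficulty is to select a solution in a conformally invariant way. We do so with a polynomial in invariant operators, in the way that Casimir operators are used in \cite{CS}. Our invariant operators combine the Yamabe and Paneitz operators with powers of a conformal distance. In flat space this device is used by Beckmann and Clerc \cite{BC}. The model for $U$ on the sphere is a Knapp--Stein intertwining operator \cite{KS}.

Section~\ref{notations} fixes the conventions. Section~\ref{variation} describes how $P_F$ varies with $F$. Section~\ref{twopoint} contains the invariant selection and the recursion. Theorems~\ref{main} and \ref{twisted} are proved in Section~\ref{proofs}, and Theorem~\ref{nogo} in Section~\ref{even}.

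\section{Notations and conventions}\label{notations}

We write $\Delta=d\delta+\delta d$, $dx$ for the Riemannian measure, $R$ for the curvature tensor and $r=r(x,y)$ for the distance. An estimate $O(r^k)$ near the diagonal includes all derivatives, each derivative costing one power of $r$. Norms of matrices are Hilbert--Schmidt norms.

The symbol $\oint$ denotes the \emph{mean} over the unit sphere of $\mathbb R^n$. As in \cite{U}, the density $\wres(T)$ is $\oint$ of the trace of the symbol component of degree $-n$ of $T$, and $\Wres T=\int_M\wres(T)$. This is a trace, also for products of operators of complex order \cite{Wo}. If $q$ is homogeneous of degree $1-n$ then $\oint\del_aq=0$. So we may integrate by parts under $\oint$ in total degree $-n$.

Let $\cY_\ell$ be the space of spherical harmonics of degree $\ell$, regarded as functions homogeneous of degree $0$. For $Y\in\cY_\ell$,
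\begin{equation}\label{lap}
\textstyle\sum_a\del_a^2\bigl(|z|^\mu Y\bigr)=(\mu-\ell)(\mu+\ell+n-2)|z|^{\mu-2}Y.
\end{equation}
Away from the origin, the Fourier transform of $|z|^{\alpha-n}Y$ is $\beta_\ell(\alpha)|\xi|^{-\alpha}Y$, where
\begin{equation}\label{beta}
\beta_\ell(\alpha)=i^{-\ell}\pi^m2^\alpha\,
\frac{\Gamma\bigl((\ell+\alpha)/2\bigr)}{\Gamma\bigl((\ell+n-\alpha)/2\bigr)} .
\end{equation}
This holds for $0<\re\alpha<n$ \cite[Ch.~IV]{SW}, and by continuation for $0\le\re\alpha\le n$ unless $\ell=\alpha=0$. We use it to pass between the homogeneous terms of a symbol and those of a kernel.

Let $\eps_a,\iota_a$ be exterior and interior multiplication by the vectors of an orthonormal basis. For a matrix $S$ put $S^\sharp=\sum S_{ab}\eps_a\iota_b$. The principal symbol of $F_0$ is
$$
\s(\xi)=|\xi|^{-2}(\eps_\xi\iota_\xi-\iota_\xi\eps_\xi)=2|\xi|^{-2}(\xi\otimes\xi)^\sharp-1 .
$$
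On $m$-forms its entries lie in $\cY_2$, and $-\s(\xi)$ is the action of the reflection in $\xi^\perp$. If $S$ is symmetric and trace-free, then $S^\sharp$ anticommutes with $\ga$.

\subsection{Natural objects}
Give $\del^\alpha g_{ab}$ the weight $|\alpha|$. A quantity is \emph{universal of weight $j$} if in all oriented charts it is given by one polynomial in the $\del^\alpha g_{ab}$, $|\alpha|\ge1$, homogeneous of weight $j$. The coefficients may depend smoothly on $g_{ab}$ and on a nonzero vector or covector. We call \emph{natural}:
\begin{itemize}
\item[-] a real differential operator of order $n$ whose coefficient of $\del^\alpha$ is universal of weight $n-|\alpha|$;
\item[-] a classical pseudo-differential operator of order $\mu$ whose symbol component of degree $\mu-j$ is universal of weight $j$, for $0\le j\le n-2$;
\item[-] a smooth function $u(x,y)$ whose Taylor coefficients of order $j$ at $y=x$ are universal of weight $j$, for $0\le j\le n-2$.
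\end{itemize}
By Lemma~\ref{var} below, symbol components with $j>n-2$ have no effect on our residues. The symbol calculus shows that $F_0$ is natural, and that products and adjoints of natural pseudo-differential operators are natural.

\begin{lemma}\label{spin}
An invariantly defined function on the unit tangent bundle which is universal of weight $j$ has components only in the $\cY_\ell$ with $\ell\le j$ and $\ell\equiv j\pmod 2$. Thus it is the restriction of a homogeneous polynomial of degree $j$.
\end{lemma}

\begin{proof}
At the center of normal coordinates the function depends linearly on the tensors $\nabla^{k_1}R\otimes\dots\otimes\nabla^{k_s}R$ with $\sum(k_i+2)=j$. By averaging, we may take the linear map to be $SO(n)$-equivariant. The rotations of a coordinate plane act with frequencies at most $1$ on vectors and on $2$-forms. So they act with frequencies at most $k+2$ on $\nabla^kR$, and at most $j$ on the product. They have the frequency $\ell$ on the irreducible space $\cY_\ell$, whence $\ell\leq j$. The action of $-I\in SO(n)$ gives the parity.
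\end{proof}

\section{The differential operator of a Fredholm module}\label{variation}

In this section $F$ is selfadjoint and $F^2-1$ is smoothing. It is either classical of order $0$ on $\cH$, or of the form $\left(\begin{smallmatrix}0&U^*\\U&0\end{smallmatrix}\right)$ with $U$ classical of order $-2it$. Bounds on orders refer to real parts. We write $\tau$ for the principal symbol of $F$, and $\del$ for $\del_\xi$.

\begin{lemma}\label{var}
The operator $P_F$ is given by $P_F(h)\,dx=2\wres(FhF)$. It is real, satisfies {\rm(i)} and {\rm(iii)}, and
\begin{equation}\label{tri}
\Wres(f_0[F,f][F,h])=\frac12\int_Mf_0\bigl(fP_F(h)+hP_F(f)-P_F(fh)\bigr)\,dx .
\end{equation}
Its symbol of degree $n$ at a covector $p$ is $\frac2{n!}\oint\tr\bigl(\tau\,(p\cdot\del)^n\tau\bigr)$.

Let $F'$ be a second operator of the same kind. Suppose that $F'-F$ has order at most $-j$, with leading symbol $\kappa$, where $j$ is even and $2\le j\le n-2$. Then $P_{F'}-P_F$ has order at most $n-j$, and its symbol of that degree is
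\begin{equation}\label{varsym}
\frac4{(n-j)!}\oint\tr\bigl(\kappa\,(p\cdot\del)^{n-j}\tau\bigr).
\end{equation}
If $F'-F$ has order at most $1-n$, then $P_{F'}=P_F$.
\end{lemma}

\begin{proof}
Take the first formula as the definition of $P_F$. The form $\Wres(fFhF)$ is symmetric by the trace property, and it vanishes for $h=1$. It is real for real $f,h$, because $\Wres T^*=\overline{\Wres T}$. Expanding the commutators gives \eqref{tri}, and $f_0=1$ gives \eqref{PF}.

Let $\tau=\tau_0,\tau_1,\dots$ be the successive components of the symbol of $F$. Then
\begin{equation}\label{local}
\wres(FhF)=\sum_{|\alpha|+i+i'=n}\frac1{\alpha!}\oint\tr\bigl(\del^\alpha\tau_i\,D_x^\alpha(h\tau_{i'})\bigr),\qquad D_x=-\sqrt{-1}\,\del_x .
\end{equation}
The terms with the most derivatives on $h$ give the two symbol formulas. In \eqref{varsym}, the contributions of $(i,i')=(j,0)$ and $(0,j)$ agree after integration by parts. In the last case $P_{F'}-P_F$ has order at most one and kills constants. It is then a formally selfadjoint real vector field, so it is zero.
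\end{proof}

Let $a=|\xi|^{-2it}\s:\La_+\to\La_-$ and $\tau^t=\left(\begin{smallmatrix}0&a^*\\a&0\end{smallmatrix}\right)$, so that $\tau^0=\s$. By \eqref{lap},
\begin{equation}\label{Mb}
\Bigl(\sum\del_c^2\Bigr)^b\bigl(|\xi|^\mu\s\bigr)=M_b(\mu)|\xi|^{\mu-2b}\s,\qquad
M_b(\mu)=\prod_{k=0}^{b-1}(\mu-2-2k)(\mu+n-2k).
\end{equation}

\begin{lemma}\label{const}
For every homogeneous polynomial $q$ of degree $n$,
$$
\oint\tr\bigl(\tau^t\,q(\del)\tau^t\bigr)=4^{m-1}n!\,c(t)\oint q .
$$
If $F$ has principal symbol $\tau^t$, then $P_F$ has principal part $c(t)\Delta^m$.
\end{lemma}

\begin{proof}
Both sides are rotation invariant linear forms in $q$, so it suffices to take $q=|z|^n$. The left side is then $\binom nmM_m(2it)=\binom nm(-4)^m\prod_{k=1}^m(k^2+t^2)$, as claimed. The second assertion follows from $\oint(p\cdot z)^n=2\cdot4^{-m}|p|^n$.
\end{proof}

In particular Ugalde's constant is $c_n=4(-1)^{n/2}$. This agrees with the value $c_6=-4$ in \cite{U}; for $n=4$ it is twice the value quoted there.

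\section{A recursive approach to two-point functions}\label{twopoint}

\subsection{A conformal distance}
Let $F_0(x,y)$ be the kernel of $F_0$ with respect to the Riemannian measure. For a constant $C_0>0$,
$$
|F_0(x,\exp_xz)|=C_0|z|^{-n}\bigl(1+q_1+\dots+q_{n-2}+O(|z|^{n-1})\bigr),
$$
where $q_j(x,z)$ is homogeneous of degree $j$ in $z$ and universal of weight $j$. By Lemma~\ref{spin} the $q_j$ are polynomials. So near the diagonal the symmetric function $\rho=(|F_0(x,y)|/C_0)^{-1/m}$ has the form
\begin{equation}\label{rho}
\rho=r^2\bigl(e^{\phi}+O(r^{n-1})\bigr),
\end{equation}
with $\phi$ smooth, natural, and zero on the diagonal.

The operator $F_0$ is conformally invariant \cite{Con,U}. Under $\widehat g=e^{2\eta}g$ its kernel is therefore multiplied by $e^{-n\eta(y)}$. The norm of a map from $m$-forms at $y$ to $m$-forms at $x$ is multiplied by $e^{m\eta(y)-m\eta(x)}$. Hence
\begin{equation}\label{rhohat}
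\widehat\rho(x,y)=e^{\eta(x)+\eta(y)}\rho(x,y).
\end{equation}

\subsection{A filtration by order of vanishing}
Let $\cJ_j$ be the space of smooth real symmetric functions on $M\times M$ which are $O(r^j)$, modulo those which are $O(r^{n-1})$. It does not depend on the metric. The \emph{leading term} of $u\in\cJ_j$ is the part of degree $j$ of $u(x,\exp_xz)$. By symmetry it vanishes when $j$ is odd. We obtain a filtration
$$
\cJ:=\cJ_2\supset\cJ_4\supset\dots\supset\cJ_{n-2}\supset\cJ_n=0 .
$$
Any field $v(x,z)$ of real homogeneous polynomials of even degree $j$ is the leading term of
$$
\widetilde v(x,y)=\tfrac12\bigl(v(x,\exp_x^{-1}y)+v(y,\exp_y^{-1}x)\bigr).
$$
Thus $\cJ_j/\cJ_{j+2}$ is the sum of the components $|z|^j\cY_\ell$, with $\ell$ even and $\ell\le j$. We call such a pair $(j,\ell)$ \emph{visible} if also $\ell\le n-j$. Only visible components can contribute to a symbol of degree $n-j$. The next lemma removes the others invariantly.

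\begin{lemma}\label{proj}
There is a projection $\Pi:\cJ\to\cJ$ which depends only on the conformal class, preserves the filtration, and takes natural elements to natural elements. On each $\cJ_j/\cJ_{j+2}$ it is the identity on the visible components and zero on the others.
\end{lemma}

\begin{proof}
Let $P_2$ and $P_4$ be the Yamabe and Paneitz operators. They satisfy $\widehat P_{2k}=e^{-(m+k)\eta}P_{2k}e^{(m-k)\eta}$. On a punctured neighborhood of the diagonal put
$$
Q_ku=\rho^{m+k}\,P_{2k}^xP_{2k}^y\bigl(\rho^{k-m}u\bigr),\qquad k=1,2,
$$
where the superscript indicates the variable acted on. By \eqref{rhohat}, $Q_k$ is conformally invariant. It preserves symmetry and each condition $O(r^j)$.

Since $|\nabla r^2|^2=4r^2$, the Laplacian in either variable maps $r^{2s}C^\infty$ into $r^{2s-2}C^\infty$. Now $P_2-\Delta$ has order $0$ and $P_4-\Delta^2$ has order $2$. So $P_{2k}$ maps $r^{2s}C^\infty$ into $r^{2s-2k}C^\infty$. By \eqref{rho}, if $u$ is smooth then $Q_ku$ is smooth modulo $O(r^{n-1})$. Hence $Q_k$ acts on $\cJ$, preserving the filtration and naturality.

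On leading terms, $P_{2k}^xP_{2k}^y$ acts as the $2k$-th power of the Euclidean Laplacian in $z$. Put $X=j+\ell-1$ and $X'=n-j+\ell-1$; both are positive. By \eqref{lap}, $Q_1$ and $Q_2$ act on the component $(j,\ell)$ by the numbers
$$
\nu_1=(X^2-1)(X'^2-1),\qquad \nu_2=\nu_1\,(X^2-9)(X'^2-9).
$$
If $(j,\ell)$ is not visible then $\ell\ge4$, so $\nu_1\ne0$. Then $(\nu_1,\nu_2)$ determines $X^2+X'^2$ and $X^2X'^2$, and hence the set $\{X,X'\}$. This set determines $\ell$ and $\{j,n-j\}$, and therefore whether $\ell\le\min(j,n-j)$. So no visible pair has the same $(\nu_1,\nu_2)$.

We can thus fix a number $e$, depending only on $n$, such that the eigenvalues of $Q=Q_1+eQ_2$ on visible components all differ from its eigenvalues on the other components. The filtration is finite, so $Q$ is annihilated on $\cJ$ by a polynomial which depends only on $n$ and has these eigenvalues as its roots. Let $\Pi$ be the spectral projection onto the generalized eigenspaces of the visible eigenvalues. It is a universal polynomial in $Q$ and has the stated properties.
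\end{proof}

\subsection{The recursion}

\begin{proposition}\label{rec}
Let $c\in\mathbb R$. Suppose that for each closed oriented $(M,g)$ and each $u\in\cJ$ we are given a real differential operator $P^u$ with the following properties.
\begin{itemize}
\item[1.] $P^u$ has principal part $c\Delta^m$ and, for fixed $u$, satisfies {\rm(i)--(iii)}.
\item[2.] If $u$ is natural, the coefficient of $\del_x^\alpha$ in $P^u$ is universal of weight $n-|\alpha|$ for $|\alpha|\ge2$.
\item[3.] If $u'-u\in\cJ_j$ has leading term $v$, then $P^{u'}-P^u$ has order at most $n-j$. Its symbol of that degree is $b_j\bigl(v,(p\cdot z)^{n-j}\bigr)$, for a fixed $SO(n)$-invariant pairing $b_j$ of polynomials of degrees $j$ and $n-j$.
\item[4.] For each visible $(j,\ell)$ there is $Y\in\cY_\ell$ with $b_j(|z|^jY,|z|^{n-j}Y)\ne0$.
\end{itemize}
Then for each $P$ as in Theorem~\ref{main}{\rm(a)} there is exactly one $u\in\Pi\cJ$ with $P^u=cP$. It is natural, and it is independent of the metric in the conformal class.
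\end{proposition}

\begin{proof}
Let $(j,\ell)$ be visible. By Schur's lemma, the map from $v$ to the symbol in (3) sends $|z|^jY$ to $\lambda_{j\ell}|p|^{n-j}Y$ for all $Y\in\cY_\ell$. The powers $(p\cdot z)^{n-j}$ span the homogeneous polynomials of degree $n-j$, so (4) gives $\lambda_{j\ell}\ne0$.

A nonzero element of $\Pi\cJ$ has a nonzero leading term, all of whose components are visible. Therefore $u\mapsto P^u$ is injective on $\Pi\cJ$.

For existence, suppose that $u\in\Pi\cJ$ is natural and that $cP-P^u$ has order at most $n-j$, with $j$ even and $2\le j\le n-2$. A real formally selfadjoint operator has even order, so we can start with $u=0$ and $j=2$. The symbol of degree $n-j$ of $cP-P^u$ is a polynomial $\sum_\ell|p|^{n-j}Y_\ell$, with $\ell$ even and $\ell\le n-j$. It is universal of weight $j$ by (2). By Lemma~\ref{spin} we also have $\ell\le j$, so only visible pairs occur. Put
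$$
v=\sum_\ell\lambda_{j\ell}^{-1}|z|^jY_\ell,\qquad u'=u+\Pi\widetilde v .
$$
Then $u'$ is natural, and $cP-P^{u'}$ has order less than $n-j$, hence at most $n-j-2$. After the step $j=n-2$ the difference has order $0$, and it vanishes by (iii).

Finally, the space $\Pi\cJ$ is the same for $g$ and $\widehat g$. By (ii), so is the equation $P^u=cP$. Uniqueness shows that the two solutions coincide.
\end{proof}

\section{$P_n$ as a Wodzicki residue}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{var} shows that (b) implies (a) and the trilinear formula. This direction is essentially the argument of \cite{U}.

Assume (a). Given a representative of $u\in\cJ$, let $A$ be the operator whose Schwartz kernel is $\frac12e^{u(x,y)}F_0(x,y)$. It is classical of order $0$ with principal symbol $\frac12\s$. It is selfadjoint and anticommutes with $\ga$.

Since $A^2-\frac14$ has negative order, the spectral projection of $A$ for $\{|\lambda|\ge1\}$ has finite rank and is smoothing. It commutes with $\ga$. We redefine $A$ to be zero on its range, so that $\|A\|<1$. Then $B=\sqrt{1-A^2}$ is classical of order $0$, with asymptotic expansion given by the binomial series in $A^2-\frac14$. It commutes with $A$ and with $\ga$. Hence
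$$
F^u=A+\ga B
$$
is selfadjoint, and $(F^u)^2=A^2+B^2=1$. Its principal symbol is $\frac12\s+\frac{\sqrt3}2\ga$. For fixed $u$ it is independent of the metric in the conformal class, and it is natural when $u$ is.

We apply Proposition~\ref{rec} to $P^u=P_{F^u}$, which by Lemma~\ref{var} depends only on the class of $u$ in $\cJ$. Every $\xi$-derivative of the principal symbol anticommutes with $\ga$. So terms commuting with $\ga$ drop out of the traces in Lemma~\ref{var}. By Lemma~\ref{const}, (1) holds with $c=\frac14c(0)=(-1)^m$. Formula \eqref{local} gives (2).

If $u'-u\in\cJ_j$ has leading term $v$, then $F^{u'}-F^u$ has order at most $-j$. Its leading symbol is $\frac12(-1)^{j/2}v(\del)\s$ plus a term commuting with $\ga$. By \eqref{varsym}, (3) holds with
$$
b_j(v,v')=\frac{(-1)^{j/2}}{(n-j)!}\oint\tr\bigl(v(\del)\s\;v'(\del)\s\bigr)
=\frac{(-1)^{j/2}(-4)^mn!}{(n-j)!}\oint vv' .
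$$
For the second equality we integrated by parts and used Lemma~\ref{const} with $q=vv'$. Now (4) holds for every real $Y\neq0$. The proposition provides $u$, and $F=F^u$ satisfies (b).
\end{proof}

\begin{remark}
The only choice made is that of a function representing the class $u$. For connected $M$ it can be taken invariant under all orientation preserving conformal transformations. Indeed, if $M$ is not conformal to the round sphere, that group is compact \cite{Fer} and we average. If $M$ is locally conformally flat, then $P^0=(-1)^mP$, since this holds for flat metrics; so we take $u=0$.
\end{remark}

\begin{remark}\label{copies}
The involution $G=\left(\begin{smallmatrix}A&B\\B&-A\end{smallmatrix}\right)$ of $\cH\oplus\cH$ has $P_G=2P_F$ and does not involve $\ga$. By uniqueness, the class $u$ belonging to $P_n$ does not depend on the orientation. Since it is given by local formulas, $G$ yields $P_n$ on nonorientable manifolds too.

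In the oriented case $G$ is odd for $\ga\oplus(-\ga)$, and replacing $A$ by $sA$, $0\le s\le1$, deforms it to a degenerate module. Construct $G$ from the operator $3P_n-\frac12(-1)^mP_{F_0}$. Then $F_0\oplus G$ is an even module of order $0$ on three copies of $\cH$. It lies in the class of $F_0$, and its operator is $6(-1)^mP_n$.
\end{remark}

\subsection{Imaginary weights}

\begin{proof}[Proof of Theorem~\ref{twisted}]
Let $t\ne0$, and let $U_0$ be the block of $F_0$ from $\La_+$ to $\La_-$. For $u\in\cJ$ choose a classical operator $A$ of order $-2it$ whose kernel near the diagonal is
$$
\frac{\beta_2(0)}{\beta_2(2it)}\,e^{u}\rho^{it}\,U_0(x,y)+O(r^{-1}).
$$
By \eqref{beta} it exists, is unique modulo order $1-n$, and has principal symbol $a=|\xi|^{-2it}\s$. It is natural when $u$ is. By \eqref{rhohat} we may, and do, use $e^{it\eta}Ae^{it\eta}$ for the metric $\widehat g$.

Let $U$ be the partial isometry in the polar decomposition of $A$. It is conformally invariant and unitary modulo finite rank, and
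$$
U\sim A\sum_{k\ge0}\binom{-1/2}{k}(A^*A-1)^k .
$$
The corresponding $F$ has principal symbol $\tau=\tau^t$. As before, $P^u=P_F$ satisfies (1) and (2) of Proposition~\ref{rec}, now with $c=c(t)$.

Change $u$ by an element of $\cJ_j$ with leading term $v$. To leading order, the symbol of $A$ changes by $\dot a=(-1)^{j/2}v(\del)a$, and that of $U$ by $\frac12(\dot a-a\dot a^*a)$. Write $Z^\perp=\frac12(Z-\tau Z\tau)$. Then the symbol of $F$ changes by $(-1)^{j/2}(v(\del)\tau)^\perp$. By \eqref{varsym}, (3) holds with $b_j$ a nonzero constant times
$$
b^t(v,v')=\oint\tr\bigl((v(\del)\tau)^\perp(v'(\del)\tau)^\perp\bigr).
$$

Fix a visible pair $(j,\ell)$ and a nonzero $Y\in\cY_\ell$ with rational coefficients. Put $v=|z|^jY$ and $v'=|z|^{n-j}Y$. Then $b^t(v,v')$ is a polynomial in $t$ with coefficients in $\mathbb Q(i)$. We show that it is not the zero polynomial.

Suppose first that $\ell=0$, $Y=1$ and $j=2b$. By \eqref{Mb}, on the unit sphere the lower block of $(v(\del)\tau)^\perp$ is $i\im M_b(-2it)\,a$. So
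$$
b^t(v,v')=\binom nm\,\im M_b(-2it)\,\im M_{m-b}(-2it).
$$
The real polynomial $M_b$ is not even, because its coefficient of $\mu^{2b-1}$ is $b(n-2b)\neq0$. The same is true of $M_{m-b}$. So neither factor vanishes identically.

Suppose next that $\ell\geq2$. We evaluate the polynomial at $t=0$. Modulo multiples of the identity, $\s$ is $H^\sharp$, where $H$ is the Hessian of $|\xi|^2\log|\xi|$. Hobson's formula reads
$$
v(\del)|\xi|^\nu=\prod_{k=0}^{(j+\ell)/2-1}(\nu-2k)\prod_{k=1}^{(j-\ell)/2}(\nu+n-2k)\cdot|\xi|^{\nu-j}Y .
$$
The coefficient has a simple zero at $\nu=2$. Hence $v(\del)(|\xi|^2\log|\xi|)$ is a nonzero real multiple of $|\xi|^{2-j}Y$. The operation $\perp$ retains the entries of the Hessian with one radial and one tangential index. So on the unit sphere $(v(\del)\s)^\perp$ is a nonzero real multiple of
$$
(1-j)\,(\xi\otimes\nabla Y+\nabla Y\otimes\xi)^\sharp .
$$
The same holds for $v'$, with $n-j$ in place of $j$. This Hermitian matrix is not identically zero, so $b^0(v,v')\ne0$.

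Exclude $0$ and the roots of these finitely many polynomials. For every other $t$, (4) holds, and Proposition~\ref{rec} gives the required $U$.

For a fixed metric, $U$ is a compact perturbation of $U_0(1+\Delta)^{-it}$. The family $U_0(1+\Delta)^{-ist}$, $0\le s\le1$, is strongly continuous together with its adjoint, and has constant kernel and cokernel. Its commutators with functions are compact and norm continuous in $s$. It is therefore a homotopy of Kasparov modules, which proves the last assertion.
\end{proof}

\section{Even modules of order zero}\label{even}

Let $n\ge6$, let $g$ be Ricci-flat, and let $z$ be normal coordinates at a point $x$, with $r=|z|$. For an operator $P$ whose principal part is a nonzero multiple of $\Delta^m$, put
$$
\theta(P)=\frac{P(r^{n-4})(x)}{P(r^n)(x)},\qquad\text{and let}\quad \sw=\frac{|W(x)|^2}{n(n+2)} .
$$
The number $\theta(P)$ does not change when $P$ is multiplied by a nonzero constant. So Theorem~\ref{nogo} follows from the next proposition, applied at a point where $W\ne0$. A K3 surface times a flat torus is an example in each dimension.

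\begin{proposition}\label{theta}
For $F$ as in Theorem~\ref{nogo}, the principal part of $P_F$ is $4(-1)^m\Delta^m$, and
$$
\theta(P_F)\ge\theta(P_{F_0})=\frac{(n-4)(2n-1)}{240(n-1)(n-3)}\,\sw,\qquad
\theta(P_n)=-\frac{(n-4)(7n-10)}{2880(n-1)(n-2)}\,\sw .
$$
\end{proposition}

The proof occupies the rest of the section. Repeated indices are summed, and numerical subscripts on $S$, $T$, $\Phi$ denote homogeneous parts. Let $E_{ac}=W_{abcd}z^bz^d$, with the sign convention which makes $E$ the Jacobi operator. Write $(g_{ab})=e^{2S}$. The Gauss lemma and the standard expansion of $g$ \cite{Gray} give
\begin{equation}\label{metric}
Sz=0,\qquad S=-\tfrac16E+O(r^3),\qquad \tr S=-\tfrac1{180}|E|^2+O(r^5).
\end{equation}
The Bianchi identity gives $\oint|E|^2=\frac32\sw$.

\subsection{The {\sf GJMS} operator}
For a Ricci-flat metric, $P_n=\Delta^m$ \cite{Gov}. Take the kernel of $e^{-s\Delta}$ at $(x,z)$ with respect to $dz$, and average it over the directions of $z$. The result is
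$$
(4\pi s)^{-m}e^{-r^2/4s}\bigl(1+\alpha_0r^4+\alpha_1sr^2+\alpha_2s^2+O((r^2+s)^3)\bigr).
$$
The leading heat coefficient with respect to $dz$ is $(\det g)^{1/4}$, so $\alpha_0=-\sw/240$. Also $\alpha_2=|W|^2/180$ \cite{Gil}. The Gaussian moment of $r^{2k}$ is $\mu_ks^k$, where $\mu_0=1$ and $\mu_k=4(m+k-1)\mu_{k-1}$. Since the total mass is $1$, we have $\alpha_0\mu_2+\alpha_1\mu_1+\alpha_2=0$. Thus $\alpha_1=|W|^2/(180n)$.

Comparing the coefficients of $s^m$ in $e^{-s\Delta}r^{n-4}$ and $e^{-s\Delta}r^n$ at $x$, we get
$$
\theta(P_n)=\alpha_0+\frac{\alpha_1}{4(n-1)}+\frac{\alpha_2}{16(n-1)(n-2)},
$$
which is the stated value.

\subsection{A formula in terms of the kernel}
The spaces $\La_\pm$ are irreducible under the stabilizer $SO(n-1)$ of a covector. By Schur's lemma, the block $\La_+\to\La_-$ of the principal symbol of $F$ is $\s$ times a constant of modulus one. Dividing that block of $F$ by the constant, and changing the adjoint block accordingly, does not affect $P_F$. So we assume that the principal symbol is $\s$. Lemma~\ref{const} gives the principal part of $P_F$.

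Put $T=S^\sharp-\frac12\tr S$, which is $\sharp$ applied to the trace-free part of $S$. The map $\omega\mapsto e^{-T}\omega$ carries the inner product of $\cH$ and the grading to their Euclidean versions. In this trivialization the kernel of $F$ at $(z,0)$ is
$$
k(z)=\beta_2(0)^{-1}r^{-n}\bigl(\s(z)+\Phi_2+\Phi_3+\Phi_4+O(r^5)\bigr).
$$
Each $\Phi_i$ anticommutes with $\ga$. There is no $\Phi_1$, since quantities of weight $1$ vanish at $x$.

Represent $F$ by its left symbol and $hF$ by its right symbol. At $x$ these are $\widehat k^*$ and $\widehat{hk}$, where the hat now denotes the Fourier transform. The symbol of $FhF$ at $x$ is their product plus $\xi$-derivatives, and the latter have no residue. By \eqref{beta}, $\overline{\beta_\ell(\alpha)}\beta_\ell(n-\alpha)=(2\pi)^n$ for real $\alpha$. We need this for $0\le\alpha\le4$, and at $\alpha=0$ only for $\ell=2$. Hence, for $h=r^{n-4}$ and $h=r^n$, the value $P_F(h)(x)$ is $2(2\pi)^n$ times $\oint$ of the term of degree $-n$ in $h|k|^2$. That is,
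\begin{equation}\label{thetaF}
\binom nm\theta(P_F)=\oint\bigl(|\Phi_2|^2+2\re\tr(\s\Phi_4)\bigr).
\end{equation}

\subsection{The operator $F_0$}
Since $dF_0=-d$, the columns of $e^Tk$ are closed forms for $z\neq0$. So are the columns of each of its homogeneous terms.

We first find $\Phi_2$. Put $\eps=\eps_z$, $\iota=\iota_z$, $J=E^\sharp$ and $\cW=W_{abcd}\eps_a\eps_b\iota_c\iota_d$. Thus $T_2=-J/6$. The matrix $J$ commutes with $\eps$ and $\iota$. The matrix $\cW$, a multiple of the Weitzenb\"ock term, commutes with $\ga$. Write $\cW=\cW'+\cW''$, where $\cW'$ commutes and $\cW''$ anticommutes with $\s$. On $r=1$ we have $\eps\iota=\frac12(1+\s)$ and
\begin{gather*}
\eps_a\cW\iota_a=(m-2)\cW,\qquad \eps_aJ\iota_a=(m-1)J,\qquad \eps\cW\iota=(\cW'+4J)\eps\iota,\\
\eps_a\del_aJ=-\tfrac32W_{abcd}z^d\eps_a\eps_b\iota_c=-\tfrac34[\cW,\eps].
\end{gather*}
The first two identities count degrees. The third holds because the terms of $\cW$ with two radial indices add up to $-4J\eps\iota$. The last uses the Bianchi identity. It follows that, on $r=1$,
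\begin{align*}
Z_1&:=d(r^{2-n}\iota\cW)=\cW-(m-1)\s\cW,\\
Z_2&:=d(r^{2-n}\cW\iota)=(m-2)\cW-(m-1)(\cW'+4J)(1+\s),\\
Z_3&:=d(r^{-n}J\iota)=\tfrac12J-(m-\tfrac32)J\s-\tfrac38\cW''(1+\s).
\end{align*}
Consequently
$$
\frac{Z_1+Z_2}{16m(m-1)}+\frac{Z_3}{6m}=-\frac{\s\cW'}{8m}-\frac{J}{6m}+T_2\s .
$$
The left side and $r^{-n}(\Phi_2+T_2\s)$ are both closed and homogeneous of degree $2-n$. Their difference anticommutes with $\ga$, so it is also coclosed for the Euclidean metric. It is then harmonic, hence equal to $r^{2-n}$ times a constant matrix. Closedness forces that matrix to be zero. So on $r=1$
\begin{equation}\label{Phi2}
\Phi_2=-\frac{\s\cW'}{8m}-\frac{J}{6m}.
\end{equation}

Next let $\Omega=\Phi_4+\frac12T_2^2\s+T_2\Phi_2+T_4\s$, so that $d(r^{-n}\Omega)=0$. For $\psi\in C_c^\infty(0,\infty)$, integrate $\tr(\psi(r)\,\iota\,d(r^{-n}\Omega))$ by parts. This gives
$$
\int_0^\infty\oint\tr\Bigl(\bigl(m\psi+\tfrac12r\psi'(1-\s)\bigr)\,\Omega|_{r=1}\Bigr)\,r^3dr=0,
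$$
and hence $\oint\tr((m-2+2\s)\Omega)=0$. The first two terms of $\Omega$ anticommute with $\ga$, and the last two commute with it. Therefore
\begin{equation}\label{Phi4}
2\oint\tr(\s\Phi_4)=-\oint\tr T_2^2-(m-2)\oint\tr(T_2\Phi_2+T_4\s).
\end{equation}

It remains to compute the traces. Put $C=\binom{n-2}{m-1}$ and $D=\binom{n-4}{m-2}=\frac{m-1}{2(2m-3)}C$. For a trace-free matrix $H$, any matrix $H'$ and any tensor $V$, we have on $m$-forms
$$
\tr(H^\sharp H'^\sharp)=C\tr(HH'),\quad \tr(\cW H^\sharp)=0,\quad
\tr(\cW\,V_{abcd}\eps_a\eps_b\iota_c\iota_d)=4D\,W_{abcd}V_{abcd}.
$$
Invariant theory gives the form of these identities, and counting basis forms gives the constants. The part $\cW'$ comes from the components of $W$ with zero or two radial indices. So on $r=1$
$$
\tr\cW'^2=4D\bigl(|W|^2-4|W_{abcd}z^d|^2+8|E|^2\bigr),\qquad \tr(J\s\cW')=-8D|E|^2 .
$$
Taking means,
$$
\oint\tr\cW'^2=16(m^2-m+1)D\sw,\quad \oint\tr(J\s\cW')=-12D\sw,\quad \oint\tr J^2=\tfrac32C\sw .
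$$
Also $\tr(T_4\s)=-\frac Cm\tr S_4$, because $S_4z=0$. With \eqref{metric} and \eqref{Phi2} we obtain
\begin{align*}
\oint|\Phi_2|^2&=\frac{(3m^2-6m+2)\,C\sw}{24m(2m-3)}, &\oint\tr T_2^2&=\frac{C\sw}{24},\\
\oint\tr(T_2\Phi_2)&=-\frac{C\sw}{24(2m-3)}, &\oint\tr(T_4\s)&=\frac{C\sw}{120m}.
\end{align*}
By \eqref{Phi4}, the right side of \eqref{thetaF} is $\frac{(m-2)(4m-1)}{60m(2m-3)}C\sw$. Dividing by $\binom nm=\frac{2(2m-1)}mC$ gives the stated value of $\theta(P_{F_0})$.

\subsection{The general case}
Let $K=F-F_0$. Its symbol of degree $-1$ has weight $1$ and so vanishes. Its symbol $\kappa$ of degree $-2$ is linear in $W$, Hermitian, and even in $\xi$ (use $-I\in SO(n)$). It anticommutes with $\ga$. It also anticommutes with $\s$, because
\begin{equation}\label{K}
F_0K+KF_0+K^2\quad\text{is smoothing.}
\end{equation}

From $F$ we obtain four operators by complex conjugation and by reversing the orientation. They all satisfy our hypotheses. They have the same $\theta$: the operator $P_F$ is real, and by the Bianchi identities no scalar invariant of weight $4$ depends on the orientation when $n\geq6$. Denote the mean over the four by $\langle\,\cdot\,\rangle$.

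We claim that $\langle\kappa\rangle=0$. This symbol is real, symmetric and $O(n)$-equivariant. At a unit covector $\xi$ it is determined by one block $\La^{m-1}\xi^\perp\to\La^m\xi^\perp$, which has an odd number of indices. Among the components of $W$, only the trace-free tensor $W_{abcd}\xi^d$, with $a,b,c$ tangential, has an odd number of tangential indices. By Weyl's theorem for $O(n-1)$ and the Bianchi identity, the block is a multiple of $W_{abcd}\xi^d\eps_a\eps_b\iota_c$. So $\langle\kappa\rangle$ is a multiple of $\cW''(\xi)$. But $\cW''$ commutes with $\ga$, while $\langle\kappa\rangle$ anticommutes with it. The claim follows.

Thus $\langle K\rangle$ has order at most $-3$, with leading symbol linear in $\nabla W$. Let $\kappa'$ be the component of degree $-4$ of its right symbol at $x$. Take the mean of \eqref{K}, and apply $\oint\tr$ in degree $-4$ at $x$. The symbol of degree $-3$ enters only through its first derivative at $x$. Its contribution is an $O(n)$-invariant linear form in $\nabla\nabla W$, which vanishes because $W$ is trace-free. Hence
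$$
2\oint\tr(\s\kappa')=-\Bigl\langle\oint|\kappa|^2\Bigr\rangle .
$$
Write $\kappa=\sum\kappa_\ell$ on the unit sphere, where $\ell$ is even and $\kappa_\ell$ has entries in $\cY_\ell$. In the mean of \eqref{thetaF} the term linear in $\kappa$ vanishes. By \eqref{beta} we are left with
\begin{equation}\label{gap}
\binom nm\bigl(\theta(P_F)-\theta(P_{F_0})\bigr)
=\Bigl\langle\sum_\ell\Bigl(\frac{\beta_2(0)^2}{\beta_\ell(2)^2}-\frac{\beta_2(0)}{\beta_2(4)}\Bigr)\oint|\kappa_\ell|^2\Bigr\rangle .
\end{equation}
The constant matrix $\kappa_0$ is $SO(n)$-equivariant and linear in $W$, so it is a combination of $\cW$ and $\ga\cW$. These commute with $\ga$, whence $\kappa_0=0$. The number $|\beta_\ell(2)|$ decreases with $\ell$. So for $\ell\ge2$ the coefficient in \eqref{gap} is at least
$$
\frac1{16m^2}-\frac1{32m(m-1)}=\frac{m-2}{32m^2(m-1)}>0 .
$$
This proves Proposition~\ref{theta}, and with it Theorem~\ref{nogo}.\qed

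\begin{remark}
There is an independent check for $n=6$, which we have not used. On a Ricci-flat manifold, the quadratic part of the two-form anomaly in \cite[(3.16)]{OS} is proportional to the form of the operator
$$
\Delta^3+\delta\bigl(\tfrac{11}{15}|W|^2g_{ab}-\tfrac83W_{acde}W_{bcde}\bigr)d .
$$
This operator has $\theta=\frac{11}{1800}\sw$, which is our value of $\theta(P_{F_0})$.
\end{remark}

\begin{remark}
Any transcendental $t$ serves in Theorem~\ref{twisted} for all dimensions at once, and Theorem~\ref{nogo} shows that $t=0$ must be excluded when $n\ge6$. We have not determined whether $P_n$ can be obtained at the other excluded values of $t$.
\end{remark}

\end{document}
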